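\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\newtheorem{defin}{Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{rem}[defin]{Remark}
\newtheorem{prop}[defin]{Proposition}
\newenvironment{pf}{\medskip\noindent{\bf Proof:}}{\hfill$\square$\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\Large Partitions of three spherical measures by 2-fans:\\
only five ratios are admissible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $2$-fan cuts the sphere $S^2$ into two sectors along two great
semicircles with common endpoints. Let ${\cal A}_{3,2}$ be the set of
pairs $(s,1-s)$ for which any three proper probability measures can be
cut simultaneously by a $2$-fan in the ratio $s:(1-s)$. The main theorem
of \v Zivaljevi\'c's paper \cite{Ziv} asserts that every $0<s<1$ occurs.
That theorem is false, so it cannot be proved at full strength. We show
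that $(s,1-s)\in{\cal A}_{3,2}$ if and only if
$s\in\{\frac14,\frac13,\frac12,\frac23,\frac34\}$. The five true cases
have a short proof, without arrangements or bordism groups, based on a
continuous argument of the test map. For every other $s$ we construct a
counterexample by perturbing the uniform measure.
\end{abstract}

\section{Introduction}

Any $k$ distinct great semicircles joining a point $x\in S^2$ to $-x$
form a {\em $k$-fan}. They divide the sphere into open sectors
$\sigma_1,\ldots,\sigma_k$, listed in their circular order. As in
\cite{Ziv}, a Borel probability measure on $S^2$ is called {\em proper}
if it vanishes on circular arcs and is positive on nonempty open sets.
Let $\alpha=(\alpha_1,\ldots,\alpha_k)$ have positive entries with sum
$1$. The fan is an {\em $\alpha$-partition} of $\mu_1,\ldots,\mu_m$ if
$\mu_j(\sigma_i)=\alpha_i$ for all $i$ and $j$.

\begin{defin}
We write $\alpha\in{\cal A}_{m,k}$, and call $\alpha$ admissible, if
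every $m$ proper measures on $S^2$ have an $\alpha$-partition.
\end{defin}

\noindent
{\bf Problem} (B\'ar\'any and Matou\v sek \cite{BaMa2001}): Determine
${\cal A}_{m,k}$.

\medskip
For three measures and $2$-fans, it was proved in \cite{BaMa2001} that
$(s,1-s)$ is admissible for $s=\frac13,\frac12,\frac23$. Theorem~6.2 of
\cite{Ziv} claims the same for all $0<s<1$. The later paper \cite{BVZ}
lists only the three values from \cite{BaMa2001}, but we know of no
earlier counterexample to the claim.

\medskip
The claim is false. The correct statement is our Theorem~\ref{thm:main},
\[
{\cal A}_{3,2}=\bigl\{(s,1-s)\mid
s\in\{\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34\}\bigr\}.
\]
Sections~\ref{sec:test} and~\ref{sec:arg} prove that these five vectors
are admissible. Sections~\ref{sec:lunes} and~\ref{sec:second}, which can
be read independently of that proof, exclude every $s<\frac12$ not of
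the form $\frac1n$. This already refutes \cite[Theorem~6.2]{Ziv}, for
instance at $s=\frac25$. Section~\ref{sec:fourth} excludes $s=\frac1n$
for $n\geq5$, and Section~\ref{sec:error} locates the error in
\cite{Ziv}.

The closest precedents for our counterexamples are two recent
perturbations of the Gaussian measure, both for partitions by
hyperplanes. Sober\'on \cite{Sob} starts from a test map with degenerate
zeros and perturbs them away. Mart\'\i nez-Sandoval \cite{Mar} combines
an angular harmonic with its double so that a positive constant remains
at second order. Both ideas appear in Section~\ref{sec:second}. The
removal of nonresonant harmonics, used there and in
Section~\ref{sec:fourth}, is the classical averaging method of
perturbation theory.

\section{The candidate space and the test map}
\label{sec:test}

The candidate space is the one introduced in \cite{BaMa2001}, namely the
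manifold $V\cong SO(3)$ of orthonormal pairs $q=(x,y)$ in
$\mathbb{R}^3$. Put
\[
y^*=x\times y,\qquad e(\tau)=y\cos\tau+y^*\sin\tau .
\]
For $0\leq\tau'-\tau\leq2\pi$, let $S_q(\tau,\tau')$ be the open sector
swept out by the semicircles from $x$ to $-x$ through the points
$e(\omega)$, $\tau<\omega<\tau'$. Fix $n\geq2$ and define
\[
E(x,y)=(x,e(2\pi/n)),\qquad J(x,y)=(-x,y).
\]
Then $E^n=J^2=1$ and $EJ=JE^{-1}$.

\begin{prop}
\label{prop:test}
If the proper measures $\mu_1,\mu_2,\mu_3$ have no
$(\frac1n,\frac{n-1}n)$-partition, then there is a continuous map
$g:V\to\mathbb{C}\setminus\{0\}$ with
\[
g\circ J=g,\qquad \sum_{j=0}^{n-1}g\circ E^j=0 .
\]
\end{prop}

\begin{pf}
For each $q$ there is a unique $F_q:\mathbb{R}\to\mathbb{R}$ such that
\[
F_q(\tau')-F_q(\tau)=2\pi\mu_1(S_q(\tau,\tau')),\qquad
\int_0^{2\pi}(F_q(\tau)-\tau)\,d\tau=0 .
\]
The integrand is $2\pi$-periodic. Since $\mu_1$ is proper, $F_q$ is an
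increasing homeomorphism depending continuously on $q$. By uniqueness,
\[
F_{Jq}(\tau)=-F_q(-\tau),\qquad
F_{Eq}(\tau)=F_q(\tau+\tfrac{2\pi}n)-\tfrac{2\pi}n .
\]
Let $\sigma(q)=S_q(F_q^{-1}(-\frac\pi n),F_q^{-1}(\frac\pi n))$. Then
$\mu_1(\sigma(q))=\frac1n$, $\sigma(Jq)=\sigma(q)$, and the sets
$\sigma(E^jq)$, $0\leq j<n$, are the sectors of an $n$-fan. Take
$g(q)=(\mu_2(\sigma(q))-\frac1n)+i(\mu_3(\sigma(q))-\frac1n)$.
\end{pf}

\section{The argument of the test map}
\label{sec:arg}

The manifold $V$ is connected and its fundamental group is finite. Hence
every continuous $f:V\to\mathbb{C}\setminus\{0\}$ has a continuous
argument $V\to\mathbb{R}$. This lets us replace two measures by one real
function, to which the next proposition applies. We claim no novelty for
the proposition. Statements of this kind underlie the equipartitions of
two measures by fans, see \cite{BaMa2001}, \cite{BaMa2002} and, for the
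dihedral group, \cite{BVZ}.

\begin{prop}
\label{prop:equal}
Let $n\in\{2,3,4\}$ and let $\theta:V\to\mathbb{R}$ be continuous with
$\theta\circ J=\theta$. Then the functions $\theta_j=\theta\circ E^j$,
$0\leq j<n$, all agree at some point.
\end{prop}

\begin{pf}
For $n=2$, the function $\theta_0-\theta_1$ changes sign under $E$, so
it has a zero.

For $n=3$ we need a zero of $f=\theta_0+\zeta\theta_1+\zeta^2\theta_2$,
where $\zeta=e^{2\pi i/3}$. Suppose there is none, and let $\psi$ be a
continuous argument of $f$. Since $f\circ E=\zeta^{-1}f$, the function
$\psi\circ E-\psi$ is a nonzero constant. This contradicts $E^3=1$.

For $n=4$ we need a zero of
\[
f=(f_1,f_2,f_3)=(\theta_0-\theta_2,\ \theta_1-\theta_3,\
\theta_0-\theta_1+\theta_2-\theta_3).
\]
We have $f\circ E=(f_2,-f_1,-f_3)$ and $f\circ J=(f_1,-f_2,f_3)$. The
group $D_8=\langle E,J\rangle$ of order $8$ acts freely on $V$. So $f$
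is a section of a rank $3$ vector bundle over the closed $3$-manifold
$V/D_8$, and the bundle does not depend on $\theta$. The parity of the
number of zeros of a transverse section is an invariant of the bundle.
It therefore suffices to find one $\theta$ for which $f$ has exactly one
orbit of zeros, all nondegenerate.

Take $\theta(x,y)=y_3+y_1^2$, so that $f=2(y_3,\,y_3^*,\,y_1^2-(y_1^*)^2)$.
The first two coordinates vanish, transversally, on the two circles
$x=(0,0,\pm1)$, $y=(\cos t,\sin t,0)$. On each circle the third
coordinate is $2\cos2t$. This gives eight nondegenerate zeros, that is,
one orbit.
\end{pf}

\begin{theo}
\label{thm:positive}
For $n=2,3,4$ we have $(\frac1n,\frac{n-1}n)\in{\cal A}_{3,2}$.
\end{theo}

\begin{pf}
Otherwise take $g$ from Proposition~\ref{prop:test}, and let $\theta$ be
a continuous argument of $g$. The function $\theta\circ J-\theta$ takes
values in $2\pi\mathbb{Z}$, so it is constant, and it is zero because
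$J^2=1$. By Proposition~\ref{prop:equal}, for some $q$ the nonzero
numbers $g(E^jq)$ all have the same argument. Their sum cannot be zero.
\end{pf}

\section{Evaluation of integrals over lunes}
\label{sec:lunes}

In Sections~\ref{sec:lunes}--\ref{sec:fourth} we fix $0<s<\frac12$ and
put $\gamma=\pi s$ and $C=\cos2\gamma$. The first measure $\mu_1$ will
be the uniform one. The sectors of $\mu_1$-measure $s$ are then the {\em
lunes} $L=S_q(-\gamma,\gamma)$. Since $q$ and $Jq$ give the same lune,
we use only pairs $q=(x,y)$ with $x_3\geq0$.

\begin{defin}
Let ${\cal T}$ be the vector space of the functions $L\mapsto\int_Lh$,
where $h$ is a bounded measurable real function on $S^2$ of mean zero
and integration is with respect to area.
\end{defin}

\begin{prop}
\label{prop:reduction}
If some $g_1,g_2\in{\cal T}$ have no common zero, then
$(s,1-s)\notin{\cal A}_{3,2}$. The three measures witnessing this can be
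chosen with polynomial densities arbitrarily close to $1$.
\end{prop}

\begin{pf}
Let $g_i$ come from $h_i$. By compactness $|g_1|+|g_2|$ is bounded away
from zero. After an $L^1$ approximation we may therefore assume that
$h_1,h_2$ are polynomials of mean zero. For small $\delta>0$, the
measures $\mu_1$, $(1+\delta h_1)\mu_1$ and $(1+\delta h_2)\mu_1$ are
proper probability measures. A sector of measure $s$ for all three would
be a common zero of $g_1$ and $g_2$.
\end{pf}

To describe elements of ${\cal T}$ we use the coordinates
\[
u=y_3,\qquad v=y_3^*,\qquad r=\sqrt{u^2+v^2}=\sqrt{1-x_3^2},\qquad
\xi_\pm=v\mp u\tan\gamma ,
\]
together with the longitude $t$ of $y$, chosen arbitrarily if $y$ is a
pole. For a function $P(t,\xi)$ we write
\[
\Delta P=P(t+\gamma,\xi_+)-P(t-\gamma,\xi_-).
\]
We also need the two forms
\[
R_2(u,v)=v^2-u^2,\qquad R_4(u,v)=(2+C)v^4-6Cu^2v^2-(2-C)u^4 .
\]

\begin{prop}
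\label{prop:exact}
The functions $\Delta\xi$, $\Delta(\xi^3)$, $R_2$ and $R_4$ belong to
${\cal T}$.
\end{prop}

\begin{pf}
The lune consists of the points $x\cos\vartheta+e(\tau)\sin\vartheta$
with $0<\vartheta<\pi$ and $|\tau|<\gamma$. The third coordinate of such
a point is $z=x_3\cos\vartheta+w\sin\vartheta$, where
$w=u\cos\tau+v\sin\tau$. For $j=1,2,3,4$, the integral
$\int_0^\pi z^j\sin\vartheta\,d\vartheta$ equals, respectively,
\begin{gather*}
\tfrac\pi2w,\qquad \tfrac23(1-r^2)+\tfrac43w^2,\qquad
\tfrac{3\pi}8w(1-r^2+w^2),\\
\tfrac25(1-r^2)^2+\tfrac85(1-r^2)w^2+\tfrac{16}{15}w^4 .
\end{gather*}
We have $w''=-w$, $w^2+w'^2=r^2$ and $w'(\pm\gamma)=\xi_\pm\cos\gamma$.
Write $u+iv=re^{i\tau_0}$ and $\psi=\tau-\tau_0$, so that $w=r\cos\psi$.
We obtain the following table, in which each $h$ has mean zero.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
h&\int_0^\pi h\sin\vartheta\,d\vartheta&\int_Lh\\ \hline
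z&-\frac\pi2w''&-\frac\pi2\cos\gamma\;\Delta\xi\\
4z^3-3z&\frac\pi2(w'^3)'&\frac\pi2\cos^3\gamma\;\Delta(\xi^3)\\
1-3z^2&-2r^2\cos2\psi&2\sin2\gamma\;R_2\\
1-6z^2+5z^4&\frac23r^4(\cos4\psi-2\cos2\psi)&\frac23\sin2\gamma\;R_4
\end{array}
\]
The constants in the last column are nonzero since $0<\gamma<\frac\pi2$.
\end{pf}

All $O$-estimates below are uniform over all lunes. Their constants do
not depend on the small parameters $\eps$ and $\lambda$ introduced
later.

\begin{prop}
\label{prop:approx}
Let $0\leq j\leq3$ and let $c(t)$ be a real trigonometric polynomial.
Assume that $c$ has no constant term if $j=2$, and no term of frequency
$1$ if $j=3$. Then ${\cal T}$ contains a function of the form
$\Delta(c(t)\xi^j)+O(r^{j+2})$.
\end{prop}

\begin{pf}
The constant term of $c$ is covered by Proposition~\ref{prop:exact} and
by $\Delta1=0$. Taking real and imaginary parts, it remains to treat
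$c=e^{ilt}$, $l\geq1$, with a complex density $h$. Since all the
functions involved are bounded, only small $r$ matters.

Give the coordinates $(\omega,\eta)$ to the point of $S^2$ in the
direction $(\cos\omega,\sin\omega,\eta)$. Choose a polynomial $b(\eta)$
whose moments $\int_{-1}^1\eta^mb(\eta)\,d\eta$, $0\leq m\leq j+1$, are
$1$ for $m=j$ and $0$ otherwise. Let $h$ be the density of the measure
$il\,e^{il\omega}b(\eta)\,d\omega\,d\eta$ on the band $|\eta|\leq1$,
extended by zero. It is bounded and has mean zero.

The lune is $\{p\mid\langle p,e'(-\gamma)\rangle>0>\langle
p,e'(\gamma)\rangle\}$. For small $r$,
\[
y=(\cos t,\sin t,u)+O(r^2),\qquad y^*=(-\sin t,\cos t,v)+O(r^2),
\]
and the third coordinate of $e'(\pm\gamma)$ is exactly
$\xi_\pm\cos\gamma$. Hence $e'(\pm\gamma)$ is a positive multiple of
$(-\sin t_\pm,\cos t_\pm,\beta_\pm)$, where
\[
t_\pm=t\pm\gamma+O(r^2),\qquad \beta_\pm=\xi_\pm\cos\gamma+O(r^3).
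\]
So $L$ meets each parallel of the band in the arc
$\omega_-<\omega<\omega_+$, where
$\omega_\pm=t_\pm-\arcsin(\beta_\pm\eta)$. Let $\nu_j$ be the
coefficient of $X^j$ in
\[
e^{-il\arcsin X}=1-ilX-\tfrac12l^2X^2+\tfrac i6(l^3-l)X^3+\cdots .
\]
Our assumptions give $\nu_j\neq0$. By the choice of $b$,
\begin{align*}
\int_Lh=\int_{-1}^1(e^{il\omega_+}-e^{il\omega_-})\,b(\eta)\,d\eta
&=\nu_j(e^{ilt_+}\beta_+^j-e^{ilt_-}\beta_-^j)+O(r^{j+2})\\
&=\nu_j\cos^j\gamma\;\Delta(e^{ilt}\xi^j)+O(r^{j+2}).
\end{align*}
Dividing $h$ by $\nu_j\cos^j\gamma$ finishes the proof.
\end{pf}

\section{A perturbation of the second order}
\label{sec:second}

The pair $\Delta\xi=-2u\tan\gamma$, $R_2=v^2-u^2$ almost satisfies the
hypothesis of Proposition~\ref{prop:reduction}. Where the first function
vanishes the second is positive, except on the circle $r=0$ of lunes
with vertices at the poles. We perturb the pair to remove this circle of
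zeros.

For a real trigonometric polynomial $a(t)$ and $0<\eps\leq1$, put
\begin{gather*}
\Phi(t,\xi)=\xi-\eps a(t),\qquad \phi_\pm=\Phi(t\pm\gamma,\xi_\pm),\qquad
\phi=\tfrac12(\phi_++\phi_-),\\
A(t)=\tfrac12\bigl(a(t-\gamma)+a(t+\gamma)\bigr),\qquad
B(t)=\tfrac12\cot\gamma\,\bigl(a(t-\gamma)-a(t+\gamma)\bigr).
\end{gather*}
The definitions give the identities
\begin{equation}
\label{eqn:coord}
v=\phi+\eps A,\qquad u=\eps B-\tfrac12\cot\gamma\;\Delta\Phi,\qquad
\phi_\pm=\phi\pm\tfrac12\Delta\Phi .
\end{equation}
Let $\rho=r+\eps\leq2$. Then $u,v,\phi,\phi_\pm$ are all $O(\rho)$.
Conversely, (\ref{eqn:coord}) and $r\leq|u|+|v|$ show that
\begin{equation}
\label{eqn:size}
\rho=O(|\phi|+\eps)\qquad\mbox{whenever}\qquad
|\Delta\Phi|\leq r\tan\gamma .
\end{equation}
We shall also need to solve the equation
\begin{equation}
\label{eqn:diff}
c(t+\gamma)-c(t-\gamma)=d(t),
\end{equation}
where $d$ is a given real trigonometric polynomial. The operator on the
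left multiplies $e^{ilt}$ by $2i\sin(\pi ls)$. So if no frequency $l$ of
$d$ satisfies $ls\in\mathbb{Z}$, there is a real solution $c$ with the
same frequencies as $d$.

\begin{theo}
\label{thm:second}
If $0<s<\frac12$ and $1/s$ is not an integer, then
$(s,1-s)\notin{\cal A}_{3,2}$.
\end{theo}

\begin{pf}
Let $k=\lceil1/s\rceil$, so that $1<ks<1+s$. Then neither $ks$ nor $2ks$
is an integer, and $|\sin k\gamma|<\sin\gamma$. Take $a=\cos kt$, for
which
\[
A=\cos k\gamma\,\cos kt,\qquad B=\cot\gamma\,\sin k\gamma\,\sin kt .
\]
The mean value of $A^2-B^2$ is
\[
\kappa=\frac12\Bigl(1-\frac{\sin^2k\gamma}{\sin^2\gamma}\Bigr)>0 .
\]
The functions $d_1=2A$ and $d_0=A^2-B^2-\kappa$ have frequencies $k$ and
$2k$. Let $c_1,c_0$ be the corresponding solutions of (\ref{eqn:diff}),
and put $P=\eps c_1\Phi+\eps^2c_0$. Apply Propositions~\ref{prop:exact}
and~\ref{prop:approx} to the coefficient of each power of $\eps$. This
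gives $g_1,g_2\in{\cal T}$ with
\[
g_1=\Delta\Phi+O(\eps r^2),\qquad g_2=R_2-\Delta P+O(\eps\rho^3).
\]
At a zero of $g_1$ we have $\Delta\Phi=O(\eps r^2)$, and
(\ref{eqn:coord}) yields
\begin{align*}
R_2&=\phi^2+2\eps\phi A+\eps^2(A^2-B^2)+O(\eps^2r^2),\\
\Delta P&=\eps\phi\,d_1+\eps^2d_0+O(\eps^2r^2).
\end{align*}
Thus $g_2=\phi^2+\kappa\eps^2+O(\eps\rho^2)$ at every zero of $g_1$. By
(\ref{eqn:size}) this is positive once $\eps$ is small enough, and
Proposition~\ref{prop:reduction} applies.
\end{pf}

\section{A perturbation of the fourth order}
\label{sec:fourth}

Now let $s=\frac1n$ with $n\geq5$, so that $C=\cos\frac{2\pi}n>0$. No
frequency $k$ has the properties used above, and we pass from $R_2$ to a
quartic expression. Put
\[
K=C+\tfrac12,\qquad M=1+\tfrac32C+C^2 .
\]
Given $a(t)$, with $A$ and $B$ as before, define
\[
G(t,\phi)=\bigl((3+C)\phi^2+M-K\bigr)\,R_2(B,\phi+A)-R_4(B,\phi+A).
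\]
This is a monic quartic in $\phi$, and its coefficient of $\phi^3$ is
$-2(1+C)A$. Let
\[
[G](t,\phi)=\frac1n\sum_{j=0}^{n-1}G\bigl(t+\tfrac{2\pi j}n,\phi\bigr).
\]
The average $[G]$ consists of the terms of $G$ whose frequencies are
divisible by $n$. These are the terms that (\ref{eqn:diff}) cannot
remove.

\begin{prop}
\label{prop:quartic}
Let $a=\cos2t$ if $n\neq6$, and
$a=\cos2t+\frac1{\sqrt3}\cos(3t+\frac\pi4)$ if $n=6$. Then
$[G](t,\phi)>0$ for all real $t$ and $\phi$.
\end{prop}

\begin{pf}
First take $a=\cos2t$, for any $n\geq5$. The arguments of $R_2$ and
$R_4$ are then $u=(1+C)\sin2t$ and $v=\phi+C\cos2t$. With a bar denoting
the mean over $t$,
\begin{gather*}
\overline{u^2}=\tfrac12(1+C)^2,\qquad
\overline{v^2}=\phi^2+\tfrac12C^2,\qquad
\overline{u^4}=\tfrac38(1+C)^4,\\
\overline{u^2v^2}=(1+C)^2(\tfrac12\phi^2+\tfrac18C^2),\qquad
\overline{v^4}=\phi^4+3C^2\phi^2+\tfrac38C^4 .
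\end{gather*}
Hence $\overline{R_2}=\phi^2-K$ and
$\overline{R_4}=(2+C)\phi^4-3C\phi^2-\frac32KM$, which gives
\[
\overline G=(\phi^2-K)^2+2C\phi^2+\tfrac12KM>0 .
\]
The only nonzero frequencies in $G$ are $2,4,6,8$. So $[G]=\overline G$
unless $n=6$ or $n=8$. The terms of frequencies $6$ and $8$ come from
$-R_4$ alone, and they are
\begin{gather*}
-\bigl((2+C)C^3+3C^2(1+C)^2\bigr)\,\phi\cos6t,\\
-\tfrac18\bigl((2+C)C^4+6C^3(1+C)^2-(2-C)(1+C)^4\bigr)\cos8t .
\end{gather*}

For $n=8$ we have $C^2=\frac12$. The second term is then
$\frac18(2+3C)\cos8t$, whereas $\frac12KM=\frac38(2+3C)$. So $[G]>0$.

For $n=6$ we have $C=\frac12$, $K=1$, $M=2$, and
\[
G=(\tfrac72\phi^2+1)(v^2-u^2)-\tfrac52v^4+3u^2v^2+\tfrac32u^4 .
\]
With $a=\cos2t$ the average would be
\[
\overline G-2\phi\cos6t=(\phi^2-1)^2+(\phi-\cos6t)^2+\sin^26t .
\]
The third harmonic in $a$ leaves $v$ unchanged and adds
$N=\sin(3t+\frac\pi4)$ to $u$. The terms odd in $N$ change sign under
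$t\mapsto t+\pi$, so they average to zero. The function
$N^2=\frac12(1+\sin6t)$ has period $\frac\pi3$. The average therefore
changes by
\[
\bigl(-\tfrac72\phi^2-1+3\overline{v^2}+9\overline{u^2}\bigr)N^2
+\tfrac32N^4=9N^2-\tfrac12(\phi^2-1)N^2+\tfrac32N^4 .
\]
Since $(\phi^2-1)^2-\frac12(\phi^2-1)N^2+\frac32N^4\geq0$, we conclude
that $[G]\geq\sin^26t+\frac92(1+\sin6t)>0$.
\end{pf}

Section~\ref{sec:lunes} does not supply the product $\phi^2R_2$ which
occurs in $G$. To produce it, we arrange that $\Delta\Phi$ is
approximately a small multiple of $R_2$ on the zero set of $g_1$. There
$\Delta(\Phi^3)$ is approximately a multiple of $\phi^2R_2$.

\begin{theo}
\label{thm:fourth}
If $n\geq5$, then $(\frac1n,\frac{n-1}n)\notin{\cal A}_{3,2}$.
\end{theo}

\begin{pf}
Take $a$ from Proposition~\ref{prop:quartic} and write
$G-[G]=\sum_{j=0}^3d_j(t)\phi^j$. No frequency of $d_j$ is divisible by
$n$, so (\ref{eqn:diff}) has corresponding solutions $c_j$. Put
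\[
P=\sum_{j=0}^3\eps^{4-j}c_j\Phi^j+\kappa\eps^2\Phi^2 ,
\]
where the constant $\kappa$ is now chosen so that $c_2-3ac_3+\kappa$ has
mean zero.

Expand $P$ and $\Phi^3$ in powers of $\xi$. In $P$, the coefficient of
$\xi^3$ is $\eps c_3$, which has frequency $2$, and the coefficient of
$\xi^2$ is $\eps^2(c_2-3ac_3+\kappa)$. By Proposition~\ref{prop:approx},
$\Delta P$ differs from an element of ${\cal T}$ by $O(\eps\rho^5)$. In
$\Phi^3$, the leading term $\xi^3$ is covered without error by
Proposition~\ref{prop:exact}, and the coefficient $-3\eps a$ of $\xi^2$
has mean zero. So $\Delta(\Phi^3)$ differs from an element of ${\cal T}$
by $O(\eps\rho^4)$.

Set $\eps=\lambda^2$ with $\lambda>0$ small. We obtain
$g_1,g_2\in{\cal T}$ with
\begin{align*}
g_1&=\Delta\Phi-\lambda R_2+O(\lambda^2r^2),\\
g_2&=\frac{3+C}{3\lambda}\,\Delta(\Phi^3)+(M-K)\eps^2R_2-R_4-\Delta P
+O(\lambda\rho^4).
\end{align*}
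At a zero of $g_1$ we have
$\Delta\Phi=\lambda R_2+O(\lambda^2r^2)=O(\lambda r)$, and hence
\[
\frac1\lambda\Delta(\Phi^3)
=\bigl(3\phi^2+\tfrac14(\Delta\Phi)^2\bigr)\frac{\Delta\Phi}\lambda
=3\phi^2R_2+O(\lambda\rho^4).
\]
After this substitution, the main part of $g_2$ is a quartic form in
$u,v,\phi,\phi_\pm,\eps$ with bounded coefficients. By
(\ref{eqn:coord}), replacing $u$ by $\eps B$ and $\phi_\pm$ by $\phi$
changes it by $O(\lambda\rho^4)$. Therefore, at every zero of $g_1$,
\begin{align*}
g_2&=\eps^4G(t,\phi/\eps)-\sum_{j=0}^3\eps^{4-j}d_j(t)\phi^j
+O(\lambda\rho^4)\\
&=\eps^4[G](t,\phi/\eps)+O(\lambda\rho^4).
\end{align*}
The function $[G]$ is positive, periodic in $t$, and a monic quartic in
$\phi$. So $\eps^4[G](t,\phi/\eps)\geq\delta(|\phi|+\eps)^4$ for some
$\delta>0$ depending only on $n$. By (\ref{eqn:size}), $g_2$ is positive
at every zero of $g_1$ once $\lambda$ is small enough, and
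Proposition~\ref{prop:reduction} applies.
\end{pf}

\section{Partitions by $2$-fans}
\label{sec:main}

\begin{theo}
\label{thm:main}
Let $0<s<1$. Every three proper measures on $S^2$ have an
$(s,1-s)$-partition by a $2$-fan if and only if
\[
s\in\{\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34\}.
\]
For every other $s$ there is a counterexample consisting of the uniform
measure and two measures with polynomial densities arbitrarily close
to~$1$.
\end{theo}

\begin{pf}
Exchanging the two sectors, we may assume that $s\leq\frac12$.
Theorem~\ref{thm:positive} covers $s=\frac12,\frac13,\frac14$.
Theorems~\ref{thm:second} and~\ref{thm:fourth} exclude all other values,
with the measures provided by Proposition~\ref{prop:reduction}.
\end{pf}

\begin{rem}
{\rm The counterexamples are spread over the whole sphere. They do not
settle the planar problem of \cite{BaMa2001}, which corresponds to
measures concentrated in a hemisphere.}
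\end{rem}

\section{The bordism obstruction}
\label{sec:error}

In \cite{Ziv}, Theorem~6.2 is deduced from Theorem~6.1. The latter
states that, for odd $n$, there is no $Q_{4n}$-equivariant map from
$S^3$ to the complement of the arrangement associated with
$(\frac pn,\frac{n-p}n)$, where $Q_{4n}$ is the generalized quaternion
group. By Theorem~\ref{thm:fourth}, this statement also fails for $p=1$
and every odd $n\geq5$.

The faulty step is the evaluation of the obstruction. For $p=1$, the
singular set of a transverse equivariant map
$f=(f_1,\ldots,f_n):S^3\to(\mathbb{R}^2)^n$ with $\sum f_j=0$ is
$Q_{4n}\times_{\mathbb{Z}/4}f_1^{-1}(0)$. Here $\mathbb{Z}/4$ is the
stabilizer of the first coordinate. In \cite{Ziv} this set is said to
represent a nonzero class in the oriented bordism group
$\Omega_1(Q_{4n})$. However, $f_1:S^3\to\mathbb{R}^2$ is
$\mathbb{Z}/4$-invariant. The preimage under $f_1$ of a generic ray from
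the origin is thus a compact surface with boundary $f_1^{-1}(0)$, on
which $\mathbb{Z}/4$ acts freely and preserves orientation. So the class
is zero.

\end{document}
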